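\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Y}{\Upsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Unconditional Convergence and Sharp Criteria for the Elliptic Operator-Valued Flow, with Application to Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
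\maketitle

\begin{abstract}
Bru and M\'etraud introduced a non-linear system of operator-valued differential equations that diagonalizes fermionic quadratic Hamiltonians. They obtained its infinite-time limit under boundedness, gap or ellipticity conditions. We show that none is needed: the flow converges strongly for every semibounded diagonal part and every bounded symmetric or antisymmetric off-diagonal part. We then give necessary and sufficient conditions for norm, Schatten and exponential convergence, and settle the gapless case that they left open. For Hilbert--Schmidt data, the associated Brockett--Wegner unitaries converge on the Fock space if and only if the vacuum spectral measure has an atom at the bottom of its support. For a non-negative one-particle energy, the flow therefore diagonalizes the Hamiltonian whenever any unitary operator does.
\end{abstract}

\tableofcontents

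\section{Introduction}

The flows of Brockett \cite{Br} and Wegner \cite{We} diagonalize a matrix by moving it along its unitary orbit. Their convergence rests on compactness and on the trace. Both are lost for general operators, and results in infinite dimension \cite{BB1,BB2,BR,DLT} usually require bounded or Hilbert--Schmidt data, or positivity conditions.

We consider here the elliptic flow of Bru and M\'etraud \cite{BM},
\begin{equation}\label{flow}
\partial_t\Y_t=16D_tD_t^*\ ,\qquad \partial_tD_t=-2(\Y_tD_t+D_t\Y_t^\top)\ ,
\end{equation}
where $\Y_0$ is self-adjoint and bounded from below, and $D_0=\pm D_0^\top$ is bounded. It is the one-particle form of the Brockett--Wegner flow for fermionic quadratic Hamiltonians, and the counterpart of the bosonic flow of \cite{BB2}. It has a unique global solution. Put $\Delta_t\doteq\Y_t-\Y_0$.

To our knowledge, the best result on its asymptotics is \cite[Theorem 2.5]{BM}, which covers three cases. For bounded $\Y_0$, $\Delta_t$ converges weakly and $D_t\to0$ strongly. If $\inf\sigma(\Y_0)>0$, both converge exponentially in norm. Finally, they converge exponentially in the trace and Hilbert--Schmidt norms, respectively, if $D_0$ is Hilbert--Schmidt and
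\begin{equation}\label{old}
\inf\sigma(\Y_0)>-\lambda\ ,\qquad \Y_0+4D_0(\Y_0^\top+\lambda)^{-1}D_0^*\geq\lambda\qquad\text{for some }\lambda\neq0\ .
\end{equation}
In the last two cases the limit $\Y_\infty$ is positive with a gap. Condition (\ref{old}) is also the hypothesis of the diagonalization theorem \cite[Theorem 2.8]{BM}, proven in \cite{BM2}. The gapless case is left open in \cite[Section 2.3]{BM}, where it is suggested that $\Delta_\infty$ should be trace class when $\Y_0^{-1/2}D_0$ is Hilbert--Schmidt.

We remove these hypotheses, or replace them with necessary and sufficient ones:
\begin{itemize}
\item The flow \emph{always} converges strongly (Theorem \ref{T1}).
\item We determine exactly for which $\Y_0$ it converges in norm, in a Schatten norm, or exponentially, for all $D_0$ in the relevant class (Theorem \ref{T2}).
\item We characterize the data leading to a limit with a gap (Theorem \ref{T3}). We solve the gapless case, and obtain the suggestion above from a two-sided trace estimate (Theorems \ref{T4}--\ref{T5}).
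\item For each pair $(\Y_0,D_0)$ with $D_0$ Hilbert--Schmidt, we characterize the convergence of the diagonalizing unitaries and the exponential decay rate (Theorem \ref{T6}, Corollary \ref{C7}).
\end{itemize}

Several tools are classical. Solving bracket flows by factorizing an exponential goes back to \cite{Sy,DLT}; see \cite{HM} for their relation to Riccati equations. The angle estimates in Section \ref{Spos} are those of \cite{DK,KMM}. The link between bracket flows and imaginary-time evolution appears in \cite{Gl}, and \cite{Ka} studies how such an evolution detects a gap. The implementability of Bogoliubov transformations is treated in \cite{SS,Ar}. The main new ingredients are time-uniform singular value estimates (Proposition \ref{Psv}) and two proofs of convergence of the unitaries that do not need an integrable generator (Section \ref{Spos} and Lemma \ref{Lhol}).

Section \ref{Sres} states the results. Section \ref{Stech} contains the proofs and ends with explicit examples.

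\section{The Elliptic Flow at Infinite Time}\label{Sres}

\subsection{Notation and Known Facts}

Let $\h$ be a separable complex Hilbert space with a conjugation $\mathcal C\varphi=\bar\varphi$, and let $X^\top\doteq\mathcal CX^*\mathcal C$. The Schatten classes are denoted by $\cL^p$, and $\|\cdot\|=\|\cdot\|_\infty$ is the operator norm. For bounded $X$, the singular value $s_j(X)$ is the supremum over $j$-dimensional subspaces of $\min\|X\varphi\|/\|\varphi\|$. These numbers are lower semicontinuous under strong convergence, and decrease to the essential norm as $j\to\infty$. Spectral projections are written $\one_I(\cdot)$, and $Q^\perp\doteq\one-Q$.

\emph{Throughout, $\Y_0=\Y_0^*$ is bounded from below and $D_0=\pm D_0^\top$ is bounded, the sign being fixed.} Let $\Y_\pm\ge0$ be the positive and negative parts of $\Y_0$, and
\[
\mu\doteq\|\Y_-\|\ ,\qquad \Sigma\doteq\inf\sigma_{\rm ess}(\Y_0)\in(-\infty,\infty]\ .
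\]

We use the following facts from \cite[Theorems 2.2--2.3, Sections 3.1--3.2]{BM}. The system (\ref{flow}) has a unique solution with $\Delta_t,D_t$ bounded and strongly continuous on $[0,\infty)$. The second equation holds on $\mathcal D(\Y_0^\top)$ for $t>0$, and $D$ is norm continuous for $t>0$. Moreover,
\[
D_t=\pm D_t^\top=W_{t,s}D_sW_{t,s}^\top\ ,\qquad\|W_{t,s}\|\le \e^{2\mu(t-s)}\ ,\qquad t\ge s\ge 0\ ,
\]
where $W_{t,s}$ is the evolution family generated by $-2\Y_t$, so that
\begin{equation}\label{duh}
W_{t,s}=\e^{-2(t-s)\Y_0}-2\int_s^t\e^{-2(t-u)\Y_0}\Delta_uW_{u,s}\dd u\ .
\end{equation}
If $D_0\in\cL^2$, then $D$ is continuous in $\cL^2$ on $[0,\infty)$.

On $\h\oplus\h$ we define
\[
\bH_t\doteq\begin{pmatrix}\Y_t&2D_t\\2D_t^*&-\Y_t^\top\end{pmatrix},\qquad
\bG_t\doteq4\begin{pmatrix}0&-D_t\\D_t^*&0\end{pmatrix},\qquad
P\doteq\begin{pmatrix}\one&0\\0&0\end{pmatrix}.
\]
Let $V_t$ be the unitary solution of $\partial_tV_t=V_t\bG_t$, $V_0=\one$, and let $P_t\doteq V_tPV_t^*$. We show in Lemma \ref{Liso} that $\bH_t=V_t^*\bH_0V_t$.

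\subsection{Asymptotics for General Initial Data}

\begin{theorem}[Convergence of the flow -- Strong topology]\label{T1}
As $t\to\infty$, $D_t$ converges strongly to zero and $\Delta_t$ converges strongly to a bounded operator $\Delta_\infty$. For $p\in[1,\infty]$,
\[
\|\Delta_\infty\|_p\le C_p\,(\|D_0\|_p+\|\Y_-\|_p)\ ,
\]
where $C_p<\infty$ depends only on $p$. One can take $C_1=2$, and $C_p=4$ for $p\ge2$.
\end{theorem}
\begin{proof}See Section \ref{Sconv}.\end{proof}

We can thus always define $\Y_\infty\doteq\Y_0+\Delta_\infty$ and $\bH_\infty\doteq\Y_\infty\oplus(-\Y_\infty^\top)$.

\begin{theorem}[Convergence of the flow -- Optimal conditions on $\Y_0$]\label{T2}
Fix $\Y_0$.
\begin{enumerate}
\item[(i)] $(\Delta_t,D_t)$ converges in norm for every bounded $D_0$ iff $\Sigma\ge0$.
\item[(ii)] For $p\in[1,\infty)$, it converges in $\cL^p\times\cL^p$ for every $D_0\in\cL^p$ iff $\Y_-\in\cL^p$.
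\item[(iii)] It converges in $\cL^1\times\cL^2$ for every $D_0\in\cL^2$ iff $\Sigma>0$.
\item[(iv)] $\|D_t\|$ decays exponentially for every compact $D_0$ iff $\Sigma>0$ and $\inf\sigma(\Y_0)\ge-\Sigma$. In this case $\|D_t\|_p$ decays exponentially whenever $D_0\in\cL^p$, $p\in[1,\infty)$.
\end{enumerate}
Whenever one of these conditions fails, there is a Hilbert--Schmidt counterexample $D_0$.
\end{theorem}
\begin{proof}See Section \ref{Sconv} for (i)--(iii) and Section \ref{Sexp} for (iv).\end{proof}

For compact $D_0$, Condition (\ref{old}) gives $\Sigma\ge\lambda$ and $\inf\sigma(\Y_0)>-\lambda$. It is therefore a special case of the condition in (iv), which does not involve $D_0$.

\subsection{Asymptotics with and without a Spectral Gap}

The next statements concern individual pairs $(\Y_0,D_0)$.

\begin{theorem}[Limit operator -- Case of a gap]\label{T3}
Let $Q\doteq\one_{(0,\infty)}(\bH_0)$ and $g\doteq\operatorname{dist}(0,\sigma(\bH_0))$. The following are equivalent:
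\begin{enumerate}
\item[(a)] $\Delta_t$ converges in norm and $\inf\sigma(\Y_\infty)>0$.
\item[(b)] $g>0$ and $\|P-Q\|<1$.
\end{enumerate}
In this case $V_t$ converges in norm, $\inf\sigma(\Y_\infty)=g$, and
\[
\|D_t\|_p\le\frac{\e^{-4gt}}{1-\|P-Q\|^2}\,\|D_0\|_p\ ,\qquad t\ge0,\ p\in[1,\infty]\ .
\]
\end{theorem}

\begin{theorem}[Limit operator -- Gapless case]\label{T4}
Let $\Y_0\ge0$. For every bounded $D_0$ and $t>0$,
\[
\|D_t\|\le\frac1{2\e t}\ ,\qquad\|\Delta_\infty-\Delta_t\|\le\frac4{\e^2t}\ .
\]
Moreover, $V_t$ converges strongly to a unitary operator $V_\infty$, and $\bH_\infty=V_\infty^*\bH_0V_\infty$. The kernel of $\Y_\infty$ is $\mathfrak k\doteq\ker\Y_0\cap\ker D_0^*$. On $\mathfrak k^\perp$, $\Y_\infty$ is unitarily equivalent to the part of $\bH_0$ in $\Ran\one_{(0,\infty)}(\bH_0)$.
\end{theorem}
\begin{proof}Both theorems are proven in Section \ref{Spos}.\end{proof}

The order $1/t$ is optimal, see Section \ref{Sex}. To describe trace norm convergence, define
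\[
\kappa\doteq\sup_Y\{4\re\tr(D_0^*Y)-q(Y)\}\ ,\qquad q(Y)\doteq\|\Y_+^{1/2}Y\|_2^2+\|\Y_+^{1/2}Y^\top\|_2^2\ .
\]
The supremum runs over finite-rank $Y$ with $\|Y\|\le1/2$ and $\Ran Y,\Ran Y^\top\subseteq\mathcal D(\Y_0)$.

\begin{theorem}[Convergence of the flow -- Trace norm]\label{T5}
Let $\Y_-\in\cL^1$ and $D_0\in\cL^2$. Then
\[
\tfrac12\kappa-2\tr\Y_-\ \le\ \tr\Delta_\infty=16\int_0^\infty\|D_t\|_2^2\dd t\ \le\ \kappa+2\tr\Y_-\ .
\]
Hence $\Delta_t$ converges in $\cL^1$ iff $\kappa<\infty$. In particular, if $\Y_0\ge0$ and $D_0=\Y_0^{1/2}K$ with $K\in\cL^2$, then $\tr\Delta_\infty\le2\|K\|_2^2$.
\end{theorem}
\begin{proof}See Section \ref{Sest}.\end{proof}

\subsection{Application to Fermionic Quadratic Hamiltonians}

Let $D_0=-D_0^\top\in\cL^2$. Consider the fermionic Fock space over $\h$, with vacuum $\Omega$ and number operator $\mathrm N$. In a real orthonormal basis, set $A_t^*\doteq\sum_{k,l}\{D_t\}_{k,l}a_k^*a_l^*$. For $E_0\in\mathbb R$, let
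\[
\rH_t\doteq\mathrm d\Gamma(\Y_t)+A_t^*+A_t+E_t\ ,\qquad E_t\doteq E_0-8\int_0^t\|D_u\|_2^2\dd u\ .
\]
This operator is essentially self-adjoint on the finite-particle vectors built from $\mathcal D(\Y_0)$, see \cite[Section 2.4]{BM} and \cite{BM2}. The Brockett--Wegner unitaries solve
\[
\partial_t\rU_t=2(A_t^*-A_t)\rU_t\ ,\qquad\rU_0=\one\ .
\]
Let $\nu$ be the spectral measure of $\rH_0$ in the vector $\Omega$, and let $E_\infty\doteq\lim E_t\in[-\infty,E_0]$.

\begin{theorem}[Diagonalization by the flow -- Necessary and sufficient conditions]\label{T6}
For every $\Y_0$ bounded from below and every $D_0=-D_0^\top\in\cL^2$:
\begin{enumerate}
\item[(i)] $E_\infty=\inf\supp\nu$. Thus $\Delta_t$ converges in $\cL^1$ iff $\supp\nu$ is bounded from below.
\item[(ii)] The following are equivalent:
\begin{enumerate}
\item[(a)] $\rU_t$ converges strongly to a unitary operator $\rU$;
\item[(b)] $V_t-\one$ converges in $\cL^2$;
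\item[(c)] $\int_0^\infty t\,\|D_t\|_2^2\dd t<\infty$;
\item[(d)] $\inf\supp\nu$ is finite and is an atom of $\nu$.
\end{enumerate}
In this case $\rU\rH_0\rU^*=\mathrm d\Gamma(\Y_\infty)+E_\infty$ and $\nu(\{E_\infty\})=\exp(-32\int_0^\infty t\|D_t\|_2^2\dd t)$.
\item[(iii)] For $\gamma>0$, $\|D_t\|_2=O(\e^{-2\gamma t})$ iff $E_\infty$ is finite and $\nu((E_\infty,E_\infty+\gamma))=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Diagonalization by the flow -- Non-negative case]\label{C7}
If in addition $\Y_0\ge0$, then (a)--(d) are equivalent to each of the following:
\begin{enumerate}
\item[(e)] $\rH_0$ is unitarily equivalent to an operator commuting with $\mathrm N$;
\item[(f)] $\rH_0$ has an eigenvector;
\item[(g)] $[P,\one_{(0,\infty)}(\bH_0)]\in\cL^2$.
\end{enumerate}
They hold, for instance, if $D_0=\Y_0K$ with $K\in\cL^2$.
\end{corollary}
\begin{proof}Both statements are proven in Section \ref{Sfock}.\end{proof}

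That a Shale--Stinespring condition such as (g) yields \emph{some} diagonalization is classical. The point here is that the flow converges to one. By Theorem \ref{T2} (iv), it also does so for all $D_0\in\cL^2$ when $\Sigma>0$ and $\inf\sigma(\Y_0)\ge-\Sigma$.

Symmetric data $D_0=D_0^\top$ are covered by applying Theorem \ref{T6} to the antisymmetric solution $\Y_t\oplus\Y_t$, $\left(\begin{smallmatrix}0&D_t\\-D_t&0\end{smallmatrix}\right)$.

\section{Technical Results}\label{Stech}

\subsection{Isospectrality and Linearization}

We use two symmetries. First, the antiunitary map $\Theta(x\oplus y)\doteq\bar y\oplus(\mp\bar x)$ anticommutes with $\bH_t$, commutes with $\bG_t$ and $V_t$, and exchanges $P$ with $P^\perp$.

Second, $(u\Y_tu^*,uD_tu^\top)$ solves (\ref{flow}) for every unitary $u$. By uniqueness, the flow therefore splits along any orthogonal projection $\Pi$ commuting with $\Y_0$ and satisfying $\Pi D_0=D_0\Pi^\top$. For a flow on a subspace $\mathfrak g\subseteq\h$, the block operators act on $\mathfrak g\oplus\mathcal C\mathfrak g$, so $\mathfrak g$ need not be $\mathcal C$-invariant.

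Let $\h_n\subseteq\mathcal D(\Y_0)$ be increasing finite-dimensional subspaces whose union is a core, with orthogonal projections $\Pi_n$. A superscript $(n)$ refers to the flow starting from $(\Pi_n\Y_0\Pi_n,\Pi_nD_0\Pi_n^\top)$.

\begin{lemma}[Finite-dimensional approximation]\label{Lapp}
For each $t$, the operators $\Delta_t^{(n)},D_t^{(n)},V_t^{(n)}$ converge $*$-strongly to $\Delta_t,D_t,V_t$. If $D_0\in\cL^2$, then $D_t^{(n)}\to D_t$ in $\cL^2$, with $\|D_t^{(n)}\|_2\le\e^{4\mu t}\|D_0\|_2$.
\end{lemma}
\begin{proof}
The operators $\Y_0^{(n)}\ge-\mu$ converge to $\Y_0$ on a core, so their semigroups converge strongly. Equation (\ref{duh}), together with $\Delta_t=16\int_0^tD_uD_u^*\dd u$ and $D_u=W_{u,0}D_0W_{u,0}^\top$, is a closed Volterra system for $(W_{t,0},\Delta_t)$.

On $[0,T]$ its solutions are bounded uniformly in $n$. Hence Picard iteration converges in norm, uniformly in $n$, on consecutive intervals of fixed length. Each iterate converges $*$-strongly as $n\to\infty$, by dominated convergence. This proves the claim for $W,\Delta,D$, and the Dyson series gives it for $V$. Convergence in $\cL^2$ follows from $D_t=W_{t,0}D_0W_{t,0}^\top$.
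\end{proof}

\begin{lemma}[Isospectrality]\label{Liso}
One has $\bH_t=V_t^*\bH_0V_t$. Moreover,
\begin{equation}\label{dich}
\|P_t\e^{-2t\bH_0}\psi\|\le\e^{2\mu t}\|P\psi\|\ ,\qquad\|P_t^\perp\e^{2t\bH_0}\psi\|\le\e^{2\mu t}\|P^\perp\psi\|\ ,
\end{equation}
for $\psi$ with $\bH_0$-spectral support bounded from below and from above, respectively. If $\Y_0$ is bounded and $\tau=t-s\ge0$, then on $\Ran P$
\begin{equation}\label{QR}
W_{t,s}W_{t,s}^*=P\e^{-4\tau\bH_t}P\ ,\qquad(W_{t,s}^*W_{t,s})^{-1}=P\e^{4\tau\bH_s}P\ .
\end{equation}
\end{lemma}
\begin{proof}
Since $(D_tD_t^*)^\top=D_t^*D_t$, in finite dimension (\ref{flow}) reads $\partial_t\bH_t=[\bH_t,\bG_t]$. This gives $\bH_t=V_t^*\bH_0V_t$, which passes to the limit by Lemma \ref{Lapp} and strong resolvent convergence.

If $\psi$ has compact spectral support, then $x_t\doteq PV_t^*\e^{-2t\bH_0}\psi$ lies in $\mathcal D(\Y_0)$ and
\[
\partial_tx_t=-P(\bG_t+2\bH_t)V_t^*\e^{-2t\bH_0}\psi=-2\Y_tx_t\ .
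\]
So $x_t=W_{t,s}x_s$. The first bound in (\ref{dich}) follows by density, and the second by applying $\Theta$. For bounded $\Y_0$ we get $PV_t^*\e^{-2\tau\bH_0}=W_{t,s}PV_s^*$, that is, $PV_t^*=W_{t,s}PV_s^*\e^{2\tau\bH_0}$. Multiplying each identity by its adjoint gives (\ref{QR}).
\end{proof}

Let $Q$ be an orthogonal projection with $\|P_t-Q\|<1$. By the standard theory of graph subspaces (see, e.g., \cite{KMM}), $\Ran P_t$ is the graph of
\begin{equation}\label{X}
X_t\doteq Q^\perp P_tQ\,(QP_tQ)^{-1}:\Ran Q\to\Ran Q^\perp\ ,\qquad1+\|X_t\|^2=\frac1{1-\|P_t-Q\|^2}\ .
\end{equation}
Put $T_t\doteq\one+X_t-X_t^*$. Then $\|T_t^{-1}\|\le1$ and, with a dot denoting $\partial_t$,
\begin{equation}\label{T}
P_t=T_tQT_t^{-1}\ ,\qquad\dot P_t=(\dot T_tQ-P_t\dot T_t)T_t^{-1}\ .
\end{equation}

\begin{lemma}[Linearization]\label{Llin}
Let $Q$ commute with $\bH_0$, and let $L_+,L_-$ be the parts of $\bH_0$ in $\Ran Q$ and $\Ran Q^\perp$. Assume $\|P_t-Q\|<1$ on an interval. Then $L_+$ and $-L_-$ are bounded from below. For $s\le t$ in that interval and $p\in[1,\infty]$,
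\begin{gather}
X_t=\e^{2(t-s)L_-}X_s\e^{-2(t-s)L_+}\ ,\qquad\dot X_t=\e^{2(t-s)L_-}\dot X_s\e^{-2(t-s)L_+}\ ,\label{lin}\\
4\|D_t\|_p\le\|\dot X_t\|_p\le4(1+\|X_t\|^2)\|D_t\|_p\ .\label{DX}
\end{gather}
\end{lemma}
\begin{proof}
The contractions $a\doteq QV_tP$ and $c\doteq Q^\perp V_tP^\perp$ are invertible between the corresponding ranges, with $aa^*=(\one+X_t^*X_t)^{-1}$ and $cc^*=(\one+X_tX_t^*)^{-1}$. Also, $V_tP=(\one+X_t)a$. Since $\bG_tP=2P^\perp\bH_tP$,
\[
\partial_t(V_tP)=2(\bH_0V_tP-V_tP\Y_t)\quad\text{on }\mathcal D(\Y_0)\ .
\]
Applying $Q$ gives $a\Y_ta^{-1}\subseteq L_+-\frac12\dot aa^{-1}$. The two sides have a common resolvent point, so they are equal. Thus $-L_+$ generates a $C_0$-semigroup, and $L_+$ is bounded from below. The same argument with $c$ applies to $-L_-$.

Applying $Q^\perp$ gives $\dot X_t=2(L_-X_t-X_tL_+)$ on $\mathcal D(L_+)$, which integrates to (\ref{lin}). Finally, $P^\perp V_t^*$ vanishes on the graph of $X_t$. Hence $4D_t^*=P^\perp V_t^*\partial_t(V_tP)=c^*\dot X_ta$, and (\ref{DX}) follows.
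\end{proof}

\subsection{Time-Uniform Estimates}\label{Sest}

\begin{proposition}[Singular values along the flow]\label{Psv}
Let $d_j\doteq s_j(D_0)$, $n_j\doteq s_j(\Y_-)$ and $\delta_j\doteq s_j(\Delta_t)$. For $0<\tau\le t$, $\lambda>0$ and $j,k\ge1$,
\begin{gather}
s_{2j-1}(D_t)\le\frac{\e^{2\tau n_j}}{2\e\tau}\ ,\qquad s_{3j-2}(D_t)\le\max\{n_j,\e^2d_j\}\ ,\label{sv1}\\
\sum_{j\le k}\delta_j^2\le16\sum_{j\le k}(d_j^2+n_j^2)\ ,\label{sv2}\\
\sum_j(\delta_j-4\lambda)_+\le16\sum_j\min\{d_j,d_j^2/\lambda\}+2\sum_j(n_j-\lambda/2)_+\ .\label{sv3}
\end{gather}
\end{proposition}
\begin{proof}
Compression increases neither $d_j$ nor $n_j$. By Lemma \ref{Lapp} and lower semicontinuity, we may therefore assume $\dim\h<\infty$.

\medskip\noindent\underline{Step 1:} For unit $x\in\Ran P$, Jensen's inequality and $\Y_s\ge-\Y_-$ give
\[
\langle x,\e^{4\tau\bH_s}x\rangle\ge\exp(-4\tau\langle x,\Y_-x\rangle)\ .
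\]
By (\ref{QR}) and the min-max principle,
\[
s_j(P\e^{-2\tau\bH_t})=s_j(W_{t,t-\tau})\le\e^{2\tau n_j}\ .
\]
Since $y\e^{-2\tau y}\le(2\e\tau)^{-1}$ for $y\ge0$, we get $s_j(P(\bH_t)_-P^\perp)\le\e^{2\tau n_j}/(2\e\tau)$. By $\Theta$-symmetry the same bound holds with $(\bH_t)_+$. As $2D_t=P((\bH_t)_+-(\bH_t)_-)P^\perp$, the first inequality in (\ref{sv1}) follows.

If $2tn_j\ge1$, the choice $\tau=1/(2n_j)$ gives the second one. Otherwise use $s_{3j-2}(D_t)\le s_j(W_{t,0})^2d_j\le\e^2d_j$.

\medskip\noindent\underline{Step 2:} By (\ref{flow}),
\[
8\partial_t(D_tD_t^*)=-\Y_t\dot\Delta_t-\dot\Delta_t\Y_t-32D_t\Y_t^\top D_t^*\ .
\]
Integration yields
\begin{equation}\label{ric}
8D_tD_t^*+\Delta_t^2+\Y_0\Delta_t+\Delta_t\Y_0+32\int_0^tD_u\Y_u^\top D_u^*\dd u=8D_0D_0^*\ .
\end{equation}
Let $\Pi$ project onto the first $k$ eigenvectors of $\Delta_t$, and let $Z\doteq16\int_0^tD_u^*\Pi D_u\dd u$. Then $0\le Z\le\Delta_t^\top$ and $\tr Z=\sum_{j\le k}\delta_j$. Von Neumann's trace inequality gives $\tr(\Y_-\Pi\Delta_t)\le\sum_{j\le k}n_j\delta_j$ and
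\[
\tr(\Y_-^\top Z)\le\tr\big((\Y_--n_k)_+\Delta_t\big)+n_k\tr Z\le\sum_{j\le k}n_j\delta_j\ .
\]
Taking the trace of (\ref{ric}) against $\Pi$, we obtain $\sum_{j\le k}\delta_j^2\le\sum_{j\le k}(8d_j^2+4n_j\delta_j)$. Since $4n\delta\le\delta^2/2+8n^2$, this implies (\ref{sv2}).

\medskip\noindent\underline{Step 3:} Let $g(x)\doteq(x-\lambda)_+-(-x-\lambda)_+$ and $f(x)\doteq x-g(x)$, so that $|f|\le\lambda$. Write $D_t=F_t+K_t$, with $2F_t\doteq Pf(\bH_t)P^\perp$ and $2K_t\doteq Pg(\bH_t)P^\perp$. From $\partial_tf(\bH_t)=[f(\bH_t),\bG_t]$,
\[
\partial_tPf(\bH_t)P=8(F_tD_t^*+D_tF_t^*)=8(D_tD_t^*+F_tF_t^*-K_tK_t^*)\ .
\]
Therefore $\Delta_t\le4\lambda+16\int_0^tK_uK_u^*\dd u$.

Next, $(g(x)-g(y))(x-y)\ge(g(x)-g(y))^2$. Computing in an eigenbasis of $\bH_t$, we deduce $\tr([P,g(\bH_t)]^*[P,\bH_t])\ge\|[P,g(\bH_t)]\|_2^2$. Hence
\[
\partial_t\tr(Pg(\bH_t))=16\re\tr(K_tD_t^*)\ge16\|K_t\|_2^2\ .
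\]
Using $0\le P_t\le\one$ and $\Theta$-symmetry, and then Jensen's inequality, we arrive at
\begin{equation}\label{step3}
\tr(\Delta_t-4\lambda)_+\le\tr\big(g(\bH_0)(P_t-P)\big)\le2\tr\big(P^\perp(\bH_0-\lambda)_+\big)\le2\tr(\bH_0-\lambda)_+-2\tr(\Y_0-\lambda)_+\ .
\end{equation}
Split $D_0=D'+D''$, where $D'$ carries the singular values larger than $\lambda$. We have
\[
\begin{pmatrix}0&2D''\\2D''^*&0\end{pmatrix}\le\begin{pmatrix}8D''D''^*/\lambda&0\\0&\lambda/2\end{pmatrix}.
\]
The map $A\mapsto\tr A_+$ is monotone and subadditive, so
\[
\tr(\bH_0-\lambda)_+\le\tr(\Y_0-\lambda)_++2\|D'\|_1+8\|D''\|_2^2/\lambda+\tr(\Y_--\lambda/2)_+\ .
\]
With (\ref{step3}), this proves (\ref{sv3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We work with the $n$-th approximation and omit the superscript. For an orthogonal projection $R=\left(\begin{smallmatrix}\one-\alpha&Y\\Y^*&\beta\end{smallmatrix}\right)$ we have $\|Y\|\le1/2$, $YY^*\le\alpha\le\one$, $Y^*Y\le\beta\le\one$, and
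\begin{equation}\label{en}
\tr(\bH_t(R-P))=4\re\tr(D_t^*Y)-\tr(\Y_t\alpha)-\tr(\Y_t^\top\beta)\ .
\end{equation}
Apply this identity at time $0$ to $R=P_t$. It gives $\tr\Delta_t=\tr(\bH_0(P_t-P))\le\kappa+2\tr\Y_-$, with $\kappa$ and $\Y_-$ those of the original data. The upper bound follows as $n\to\infty$ and then $t\to\infty$.

Conversely, fix an admissible $Y$ and choose $\h_1\supseteq\Ran Y+\Ran Y^\top$. Let $R$ be the projection with off-diagonal block $Y/2$ and
\[
\alpha=\tfrac12\big(\one-\sqrt{\one-YY^*}\big)\le\tfrac12YY^*\ ,\qquad\beta=\tfrac12\big(\one-\sqrt{\one-Y^*Y}\big)\le\tfrac12Y^*Y\ .
\]
Using (\ref{en}) at times $0$ and $t$,
\begin{align*}
2\re\tr(D_0^*Y)-\tfrac12q(Y)&\le\tr(\bH_0(R-P))=\tr\Delta_t+\tr(\bH_t(V_t^*RV_t-P))\\
&\le\tr\Delta_t+2\tr\Y_-+4\|D_t\|_2\Big(\|R-P\|_2+4\sqrt2\int_0^t\|D_u\|_2\dd u\Big).
\end{align*}
Here we used $\|\dot P_u\|_2=4\sqrt2\|D_u\|_2$. The resulting inequality survives the limit $n\to\infty$. If $\tr\Delta_\infty<\infty$, the bracket is $O(\sqrt t)$, while $\liminf\sqrt t\,\|D_t\|_2=0$. This proves the lower bound.

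Finally, if $D_0=\Y_0^{1/2}K$, the symmetry of $D_0$ gives $|\tr(D_0^*Y)|^2\le\frac12\|K\|_2^2\,q(Y)$. Hence $\kappa\le2\|K\|_2^2$.
\end{proof}

\subsection{Convergence -- Strong, Norm and Schatten Topologies}\label{Sconv}

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{sv2}) with $k=1$, the increasing family $\Delta_t$ is bounded. So it converges strongly.

For $p\ge2$ the norm estimate follows from the weak majorization (\ref{sv2}). For $1<p<2$, multiply (\ref{sv3}) by $\lambda^{p-2}$ and integrate over $(0,\infty)$. By scaling, the three sums become finite positive multiples of $\sum\delta_j^p$, $\sum d_j^p$ and $\sum n_j^p$. For $p=1$, use Theorem \ref{T5} and $\kappa\le2\|D_0\|_1$.

By (\ref{sv1}), $M\doteq\sup_t\|D_t\|<\infty$. For unit $\varphi\in\mathcal D(\Y_0)$, (\ref{flow}) gives
\[
\partial_t\|D_t^*\varphi\|^2\le C_\varphi\doteq4M^2(\mu+\|\Y_0\varphi\|+\|\Delta_\infty\|)\ .
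\]
Averaging over $[t-\eta,t]$, we get
\begin{equation}\label{low}
\|D_t^*\varphi\|^2\le C_\varphi\eta+\frac{\langle\varphi,(\Delta_\infty-\Delta_{t-\eta})\varphi\rangle}{16\eta}\ ,\qquad0<\eta<t\ .
\end{equation}
Let $t\to\infty$ and then $\eta\to0$. By density, $D_t^*\to0$ strongly, and so does $D_t=\pm\mathcal CD_t^*\mathcal C$.
\end{proof}

In particular, $\bH_t\to\bH_\infty$ in the strong resolvent sense. So, whenever $V_t$ converges strongly to a unitary operator $V_\infty$,
\begin{equation}\label{lim}
\bH_\infty=V_\infty^*\bH_0V_\infty\ ,\qquad\text{and }V_\infty PV_\infty^*\text{ commutes with }\bH_0\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} (i)--(iii)]
\underline{Sufficiency:} Let $\Sigma\ge0$, that is, $n_j\to0$. By (\ref{sv1}), the essential norm of $D_s$ is at most $1/(2\e s)$. By (\ref{sv2}) for the flow restarted at $s$, that of $\Delta_\infty-\Delta_s$ is less than $1/s$. So there is a finite-rank projection $\Pi$ with $\|\Pi^\perp(\Delta_\infty-\Delta_t)\Pi^\perp\|\le1/s$ for all $t\ge s$. As $\|(\Delta_\infty-\Delta_t)\Pi\|\to0$ and $s$ is arbitrary, $\Delta_t$ converges in norm.

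Now (\ref{low}) gives $\|\one_{(-\infty,\Lambda]}(\Y_0)D_t\|\to0$ for each $\Lambda>0$. By (\ref{duh}),
\[
\|\one_{(\Lambda,\infty)}(\Y_0)W_{t,t-1}\|\le\e^{-2\Lambda}+\e^{2\mu}\|\Delta_\infty\|/\Lambda\ .
\]
Since $D_t=W_{t,t-1}D_{t-1}W_{t,t-1}^\top$, we conclude that $\|D_t\|\to0$. This is sufficiency in (i).

In (ii), the singular values of $\Delta_\infty-\Delta_t$ and $D_t$ tend to zero by (i). They are dominated by fixed $\ell^p$ sequences, by Theorem \ref{T1} and (\ref{sv1}). So dominated convergence applies.

In (iii), $\Y_-$ has finite rank, and so has $\Pi\doteq\one_{(-\infty,c)}(\Y_0)$ for $0<c<\Sigma$. Since
\[
|\tr(D_0^*Y)|\le\tfrac12\|\Pi D_0\|_1+\|D_0\|_2\sqrt{q(Y)/c}\ ,
\]
$\kappa$ is finite. Apply Theorem \ref{T5} and (ii).

\medskip\noindent\underline{Necessity:} Let $\mathfrak g_j$ be mutually orthogonal reducing subspaces of dimension at least two, on which $\Y_0$ is bounded. Pick orthonormal $u_j,v_j\in\mathfrak g_j$ and set
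\begin{equation}\label{blocks}
Y_j\doteq|u_j\rangle\langle\bar v_j|\pm|v_j\rangle\langle\bar u_j|\ ,\qquad D_0\doteq\sum_j2^{-j}Y_j\in\cL^1\ .
\end{equation}
The flow splits along the $\mathfrak g_j$. If $\Y_0\le-\lambda_j<0$ on $\mathfrak g_j$, then $\|\Delta_\infty|_{\mathfrak g_j}\|\ge\lambda_j$. Otherwise $\Y_t\le-c<0$ on $\mathfrak g_j$ for all $t$, and $\|D_t\|\ge2^{-j}\e^{4ct}$ contradicts (\ref{sv1}).

If $\Sigma$ is finite, the spectral theorem provides such $\mathfrak g_j$ with $\|(\Y_0-\Sigma)|_{\mathfrak g_j}\|\le2^{-j}$. For $\Sigma<0$, $\Delta_\infty$ is then not compact, although each $\Delta_t$ is. So $\Delta_t$ does not converge in norm.

If $\Y_-$ is compact but not in $\cL^p$, let $\mathfrak g_j$ be spanned by eigenvectors for $-n_{2j-1}$ and $-n_{2j}$. Then $\|\Delta_\infty\|_p^p\ge\sum n_{2j}^p=\infty$.

The only remaining case is (iii) with $\Sigma=0$ and $\Y_-\in\cL^1$. Take $\|\Y_0|_{\mathfrak g_j}\|\le2^{-j}$ and $D_0=\sum Y_j/j\in\cL^2$. Testing with $Y=\frac12\sum_{j\le k}Y_j$ gives $\kappa=\infty$, and Theorem \ref{T5} concludes.
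\end{proof}

\subsection{Positive Limit Operators}\label{Spos}

For an injective self-adjoint operator $H$,
\begin{equation}\label{sgn}
\sgn H=\operatorname*{s-lim}_{r\to\infty}\frac1\pi\int_{1/r<|y|<r}(H-iy)^{-1}\dd y\ .
\end{equation}
The next lemma is proven in \cite{KMM} for bounded operators. We include a proof covering unbounded ones.

\begin{lemma}[Angle estimate]\label{Lang}
Let $\Y_0\ge0$. Then $\ker\bH_0=\mathfrak k\oplus\mathcal C\mathfrak k$. If $\mathfrak k=\{0\}$ and $Q=\one_{(0,\infty)}(\bH_0)$, then $\|P_t-Q\|\le1/\sqrt2$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Let $J\doteq P-P^\perp$. For $\xi=x\oplus y\in\mathcal D(\bH_0)$,
\[
\re\langle J\xi,\bH_0\xi\rangle=\langle x,\Y_0x\rangle+\langle y,\Y_0^\top y\rangle\ge0\ .
\]
If $\bH_0\xi=0$, this forces $\Y_0x=\Y_0^\top y=0$, and then $D_0^*x=D_0y=0$. The converse is clear.

For $\eta=(\bH_0-iz)\xi$ with $z\in\mathbb R\setminus\{0\}$, the same inequality reads $\re\langle J\eta,(\bH_0-iz)^{-1}\eta\rangle\ge0$. By (\ref{sgn}), $\re(J\sgn\bH_0)\ge0$. Thus $4(P-Q)^2=(J-\sgn\bH_0)^2\le2$. Apply this at time $t$ and conjugate by $V_t$.
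\end{proof}

We also need a Sylvester formula. For $\Lambda\ge\mu$ and $F\doteq\one_{(\Lambda,\infty)}(\bH_0)$, differentiating $\e^{-u\Y_0^\top}P^\perp\e^{-u\bH_0}F$ in $u$ gives, in the strong sense,
\begin{equation}\label{syl}
P^\perp F=2\int_0^\infty\e^{-u\Y_0^\top}D_0^*P\e^{-u\bH_0}F\dd u\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume (b). By (\ref{lin}), $\|X_t\|\le\e^{-4gt}\|X_0\|$ as long as $\|P_t-Q\|<1$. By (\ref{X}) and continuity, this holds for all $t$. The bound on $\|D_t\|_p$ now follows from (\ref{X}), (\ref{lin}) and (\ref{DX}). Hence $\Delta_t$ and $V_t$ converge in norm, and $P_t\to Q$. By (\ref{lim}), $\Y_\infty$ is unitarily equivalent to $L_+$. Since $\sigma(\bH_0)$ is symmetric, $\inf\sigma(L_+)=g$.

Assume (a). Then $\Y_s\ge c>0$ for some $s$. So $\re\langle J\xi,\bH_s\xi\rangle\ge c\|\xi\|^2$, and $g\ge c$. Lemma \ref{Lang} at time $s$ gives $\|P_s-Q\|\le1/\sqrt2$. With (\ref{dich}),
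\[
\|\e^{-2s\bH_0}\psi\|\le\sqrt2\,\e^{2\mu s}\|P\psi\|\ ,\qquad\psi\in\Ran Q\ .
\]
Suppose that $P\psi_n\to0$ for unit vectors $\psi_n\in\Ran Q$. Then $\one_{[0,\Lambda]}(\bH_0)\psi_n\to0$ for every $\Lambda>\mu$. By (\ref{syl}), $\limsup\|P^\perp\psi_n\|\le2\|D_0\|/(\Lambda-\mu)$, which is absurd for large $\Lambda$. Hence $\|P^\perp Q\|<1$. By $\Theta$-symmetry $\|PQ^\perp\|<1$, and so $\|P-Q\|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The norm bounds follow from (\ref{sv1}) with $j=1$, $\tau=t$, and integration. The flow is constant on $\mathfrak k$, which splits off. So assume $\mathfrak k=\{0\}$. Then $\bH_0$ is injective, and Lemma \ref{Llin} applies on $[0,\infty)$ with $Q=\one_{(0,\infty)}(\bH_0)$.

Let $\eta>0$ and $\psi\in\Ran\one_{[\eta,\infty)}(\bH_0)$. Since $T_t^{-1}\psi=\psi-T_t^{-1}X_t\psi$, Equations (\ref{T}) and (\ref{lin}) give
\[
\|\partial_tV_t^*\psi\|=\|\dot P_t\psi\|\le2\|\dot X_t\psi\|+2\|\dot X_t\|\,\|X_t\psi\|\le C\e^{-2\eta t}\|\psi\|\ .
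\]
The first equality holds because $[\bG_t,P]=-J\bG_t$. By $\Theta$-symmetry, the same estimate holds for spectral support in $(-\infty,-\eta]$. Therefore $V_t^*f(\bH_0)$ converges in norm for every $f\in C_c(\mathbb R\setminus\{0\})$, and $V_t^*$ converges strongly.

It remains to show that $V_t$ converges strongly as well. For such $f$, $V_tf(\bH_t)=f(\bH_0)V_t$ converges in norm. Since $\|\bH_t-\bH_\infty\|\to0$, so does $V_tf(\bH_\infty)$. It is thus enough that $\bH_\infty$ be injective. If $\Y_\infty\varphi=0$, then
\[
\langle\varphi,\Y_0\varphi\rangle+16\int_0^\infty\|D_t^*\varphi\|^2\dd t=0\ ,
\]
so $\varphi\in\mathfrak k=\{0\}$. Hence $V_\infty$ exists and is unitary. The remaining claims follow from (\ref{lim}) and $P=\one_{(0,\infty)}(\bH_\infty)$.
\end{proof}

\subsection{Exponential Convergence}\label{Sexp}

We prove Theorem \ref{T2} (iv). If $D_0$ is compact and $\Sigma>0$, the spectrum of $\bH_0$ in $(-\Sigma,\Sigma)$ is discrete, and
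\begin{equation}\label{cpt}
\one_{(\theta,\infty)}(\bH_0)-P\quad\text{is compact for }|\theta|<\Sigma\ .
\end{equation}
Indeed, up to finite rank we may take $\theta$ outside the spectra of $\bH_0$ and $\Y_0\oplus(-\Y_0^\top)$, and replace $P$ with the spectral projection of the latter operator. By (\ref{sgn}) and the resolvent identity, the difference is then a norm convergent integral of compact operators.

\begin{proof}[Proof of sufficiency]
\underline{Step 1:} We reduce to $\mu<\Sigma$. If $\mu=\Sigma$, split off $\ker(\Y_0+\mu)\cap\ker D_0^*$, where the flow is constant. On the complement, $\Y_1+\mu=(\Y_0+\mu)+\Delta_1\ge0$ is injective. Since $\Delta_1$ is compact, zero is not in its essential spectrum. Hence $\inf\sigma(\Y_1)>-\Sigma$, and we restart at $t=1$.

\medskip\noindent\underline{Step 2:} We construct the limit of $P_t$. Choose $\lambda\in(\mu,\Sigma)$ with $\pm\lambda\notin\sigma(\bH_0)$. Let $F_-,F_0,F_+$ be the spectral projections of $\bH_0$ for $(-\infty,-\lambda)$, $(-\lambda,\lambda)$, $(\lambda,\infty)$. The rank of $F_0$ is finite. By (\ref{dich}),
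\[
\|P_t^\perp F_+\|+\|P_tF_-\|\le2\e^{-2(\lambda-\mu)t}\ .
\]
For an eigenvalue $\theta\in(-\lambda,\lambda)$, put
\[
S_\theta\doteq\Ran P\cap\Ran\one_{(-\infty,\theta]}(\bH_0)\ ,\qquad M_\theta\doteq\one_{\{\theta\}}(\bH_0)S_\theta\ .
\]
If $\psi\in S_\theta$, then $P_t^\perp\e^{2t(\bH_0-\theta)}\psi=0$ by (\ref{dich}). As $\theta$ is isolated, $P_t^\perp$ decays exponentially on $M_\theta$.

If $\varphi\in\ker(\bH_0-\theta)\ominus M_\theta$, then $\varphi\perp S_\theta$. So $\varphi$ lies in the closure of $\Ran P^\perp+\Ran\one_{(\theta,\infty)}(\bH_0)$. This sum is closed, because it contains the range of $P^\perp+\one_{(\theta,\infty)}(\bH_0)$, which is Fredholm by (\ref{cpt}). Thus $P(\varphi+\chi)=0$ for some $\chi\in\Ran\one_{(\theta,\infty)}(\bH_0)$. By (\ref{dich}), $P_t\varphi=-P_t\e^{-2t(\bH_0-\theta)}\chi$ decays exponentially.

Let $Q$ project onto $\Ran F_+\oplus\bigoplus_\theta M_\theta$. It commutes with $\bH_0$, and $P_t-Q=P_tQ^\perp-P_t^\perp Q$ decays exponentially in norm.

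\medskip\noindent\underline{Step 3:} Lemma \ref{Llin} applies for large times, and
\[
\dot X_t=2[\bH_0F_0,F_0X_tF_0]+F_-\dot X_t+F_0\dot X_tF_+\ .
\]
Let $D_0\in\cL^p$, $p\in[1,\infty]$. The first term has bounded rank and decays exponentially by Step 2. The other two decay exponentially in $\cL^p$ by (\ref{lin}), since $L_+\ge-\lambda$, $L_-\le\lambda$ and $\pm\lambda\notin\sigma(\bH_0)$. We conclude with (\ref{DX}).
\end{proof}

\begin{proof}[Proof of necessity]
If $\Sigma<0$, we have seen that $\Delta_t$ need not converge in norm. If $\Sigma=0$, take (\ref{blocks}) with $\|\Y_0|_{\mathfrak g_j}\|\le2^{-j}$. By isospectrality, $\|\Y_t|_{\mathfrak g_j}\|\le3\cdot2^{-j}$. So $\|D_t\|\ge2^{-j}\exp(-12\cdot2^{-j}t)$ for every $j$, which excludes exponential decay.

In the remaining case, $\Y_0\varphi_0=m\varphi_0$ with $\|\varphi_0\|=1$ and $m<-\Sigma<0$. We first derive an obstruction. Suppose that $D_0$ is compact and $\|D_t\|$ decays exponentially. Then $P_t$ converges in norm to a projection $Q$ commuting with $\bH_0$, with $Q-P$ compact. By (\ref{cpt}), $Q\one_{(-\infty,0]}(\bH_0)$ has finite rank. Let
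\[
0\ne\psi\in\Ran P\cap\Ran\one_{(-\infty,0]}(\bH_0)\ .
\]
Then $\e^{2t\bH_0}\psi\in\Ran P_t$, so $\|\e^{2t\bH_0}\psi\|\sim\|\e^{2t\bH_0}Q\psi\|$. Since $Q\psi$ is a finite sum of eigenvectors, \emph{the spectral measure of $\psi$ has an atom at the top of its support}.

We violate this property with $2D_0=B\pm B^\top$, where $B:\mathcal C\mathfrak g'\to\mathfrak g$ is trace class and $\mathfrak g\perp\mathfrak g'$ reduce $\Y_0$. The space $\mathfrak g\oplus\mathcal C\mathfrak g'$ then reduces $\bH_0$. Let $K$ be the part of $\bH_0$ in it.

\medskip\noindent\underline{Case 1:} $\sigma(\Y_0)$ accumulates at $\Sigma$ from the right. Choose $f\in\Ran\one_{(\Sigma,\Sigma+1)}(\Y_0)$ with $\Sigma$ in its spectral support and $\|(\Y_0-\Sigma)^{-1/2}f\|^2<|m+\Sigma|$. Let $\mathfrak g=\mathbb C\varphi_0$, let $\mathfrak g'$ be the cyclic subspace of $f$, and let $B=|\varphi_0\rangle\langle\bar f|$. By the Cauchy--Schwarz inequality, $K+\Sigma\le0$ is injective. Moreover, $-\Sigma\in\sigma_{\rm ess}(K)$ and $\varphi_0$ is cyclic for $K$. So $\psi=\varphi_0$ violates the property.

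\medskip\noindent\underline{Case 2:} Otherwise, $\Y_0$ has orthonormal eigenvectors $u_j,v_j$ with eigenvalues within $8^{-j}$ of $\Sigma$, for $j\ge j_0$ with $j_0$ large. Let $\mathfrak g$ be spanned by $\varphi_0$ and the $u_j$, let $\mathfrak g'$ be spanned by the $v_j$, and set $B\bar v_j\doteq2^{-j}u_j+\varepsilon8^{-j}\varphi_0$.

For $\varepsilon=0$, $K=m\oplus\bigoplus_jh_j$. Each $2\times2$ block $h_j$ has one eigenvalue close to $\Sigma$ and one equal to $-\Sigma-4^{-j}/(2\Sigma)+O(8^{-j})$. Thus $\|(h_j-z)^{-1}\|\le C4^j$ for $z\in[-\Sigma,0]$.

For small $\varepsilon>0$, the Schur complement of $K-z$ on $\varphi_0$ is therefore $m-z+O(\varepsilon^2)<0$ on this interval. So $K$ has no spectrum in $(-\Sigma,0]$, and $K+\Sigma$ is injective. Moreover, $\chi\doteq(K+\Sigma)^{-1}\varphi_0$ exists and tends to $\varphi_0/(m+\Sigma)$ as $\varepsilon\to0$.

The projection $\one_{(0,\infty)}(K)$ is norm continuous in $\varepsilon$. At $\varepsilon=0$ it annihilates $\varphi_0$ and maps the closed span of the $u_j$ isomorphically onto its range. Hence there is $\psi\in\mathfrak g\cap\Ran\one_{(-\infty,0]}(K)$ tending to $\varphi_0$ as $\varepsilon\to0$. Fix $\varepsilon>0$ so small that $\langle\chi,\psi\rangle\ne0$.

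If the top of the spectral support of $\psi$ were an atom, it would lie strictly below $-\Sigma$. As $\sigma_{\rm ess}(K)=\{\pm\Sigma\}$, $\psi$ would be a finite sum of eigenvectors $\psi_k$ with eigenvalues $z_k<-\Sigma$. For large $j$, the eigenvalue equations give
\[
0=\langle\bar v_j,\psi\rangle=\varepsilon8^{-j}\sum_k[(z_k-h_j)^{-1}]_{22}\,\langle\varphi_0,\psi_k\rangle\ .
\]
As $j\to\infty$, the sum tends to $\sum_k\langle\varphi_0,\psi_k\rangle/(z_k+\Sigma)=\langle\chi,\psi\rangle\ne0$, a contradiction.
\end{proof}

\subsection{Convergence on the Fock Space}\label{Sfock}

The key step is to pass from the convergence of the projections $P_t$ to that of the unitaries $V_t$, although $\|\bG_t\|$ need not be integrable.

\begin{lemma}[From projections to unitaries]\label{Lhol}
Let $D_0\in\cL^2$. Assume $\|P_t-Q\|_2\to0$ for an orthogonal projection $Q$ commuting with $\bH_0$. Then $\int_0^\infty t\|D_t\|_2^2\dd t<\infty$, and $V_t-\one$ converges in $\cL^2$.
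\end{lemma}
\begin{proof}
Lemma \ref{Llin} applies on $[s,\infty)$ for large $s$, and $\|X_t\|_2\to0$ by (\ref{X}). Represent $\h\oplus\h$ as an $L^2$ space on which $\bH_0$ and $Q$ are multiplication operators. By (\ref{lin}), $T_t-\one$ has an integral kernel $\e^{-(t-s)\omega(x,y)}k(x,y)$, with $\omega$ real and $k$ square integrable. Since $\|X_t\|_2\to0$, Fatou's lemma shows that $\omega>0$ almost everywhere on $\{k\ne0\}$. By (\ref{DX}),
\[
16\int_s^\infty(t-s)\|D_t\|_2^2\dd t\le\int_s^\infty(t-s)\|\dot X_t\|_2^2\dd t=\tfrac14\|X_s\|_2^2\ .
\]

Let $\rho$ and $r_t$ have the kernels $|k|$ and $\omega\e^{-(t-s)\omega}|k|$. Then $\int_s^\infty r_t\dd t=\rho$, and $\varepsilon\doteq\|\rho\|_2=\sqrt2\|X_s\|_2$ tends to zero as $s\to\infty$. Assume $\varepsilon\le2^{-11}$, and put $M\doteq\sum_{n\ge0}\rho^n$, so that $\|M\|\le2$.

Write $A\preceq B$ if $|Af|\le B|f|$ almost everywhere for all $f$. This relation is preserved by sums, products and integrals. For Hilbert--Schmidt operators it is domination of kernels, and so implies $\|A\|_2\le\|B\|_2$.

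We have $Q\preceq\one\preceq M$, $T_t^{\pm1}\preceq M$ and $\dot T_t\preceq r_t$. By (\ref{T}), $P_t\preceq M^2$ and $\dot P_t\preceq2M^2r_tM$. Hence
\[
[\dot P_t,P_t]\preceq4M^4r_tM^4\ .
\]
Since $[[\bG_t,P],P]=\bG_t$, we have $\partial_tV_t=[\dot P_t,P_t]V_t$. Dominate each term of the Dyson series and drop the time ordering. This yields
\[
V_tV_s^*-\one\preceq\sum_{n\ge1}(4M^4\rho M^4)^n\ ,\qquad t\ge s\ .
\]
Thus $\|V_t-V_s\|_2\le2^{11}\varepsilon$, and $V_t-\one$ is Cauchy in $\cL^2$.
\end{proof}

From now on $D_0=-D_0^\top\in\cL^2$. Let $\Phi(x\oplus y)\doteq a^*(x)+a(\bar y)$. We use the identities
\begin{equation}\label{fock}
\rU_t^*\Phi(\xi)\rU_t=\Phi(V_t\xi)\ ,\qquad\e^{is\rH_0}\Phi(\xi)\e^{-is\rH_0}=\Phi(\e^{is\bH_0}\xi)\ ,\qquad\rU_t\rH_0\rU_t^*=\rH_t\ .
\end{equation}
The last one is due to \cite{BM2}. All three can be derived as follows.

In finite dimension, the canonical anticommutation relations give $[\rH_t,\Phi(\xi)]=\Phi(\bH_t\xi)$ and $[\Phi(\xi),2(A_t^*-A_t)]=\Phi(\bG_t\xi)$. The first two identities follow. Then $\rU_t\rH_0\rU_t^*-\rH_t$ commutes with all fields and is a scalar. It vanishes, because both vacuum expectations have derivative $-4\|A_t^*\Omega\|^2=-8\|D_t\|_2^2$.

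In general, $\|A_t\Psi\|$ and $\|A_t^*\Psi\|$ are at most $2\|D_t\|_2\|(\mathrm N+1)^{1/2}\Psi\|$, see \cite{BPS}. So the Dyson series of $\rU_t^{(n)}$ and its adjoint converge on finite-particle vectors, uniformly in $n$. By Lemma \ref{Lapp}, $\rU_t^{(n)}\to\rU_t$ $*$-strongly. Also, $\rH_t^{(n)}\to\rH_t$ on the core of finite-particle vectors built from $\bigcup\h_n$. This proves (\ref{fock}).

We also recall the classical overlap formula \cite{Ru}, \cite[Chapter 16]{DG}. If unitaries $\mathcal U,V$ satisfy $\mathcal U\Phi(\xi)\mathcal U^*=\Phi(V\xi)$ for all $\xi$, then $v\doteq P^\perp VP\in\cL^2$ and
\begin{equation}\label{ov}
|\langle\Omega,\mathcal U\Omega\rangle|^4=\det(\one-v^*v)\le\exp\big(-\tfrac12\|VPV^*-P\|_2^2\big)\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T6}]
\underline{Step 1:} By (\ref{fock}), $\Psi_t\doteq\rU_t^*\Omega$ satisfies
\[
\partial_t\Psi_t=-2\rU_t^*A_t^*\Omega=-2(\rH_0-E_t)\Psi_t\ .
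\]
Solving this equation on bounded spectral subspaces of $\rH_0$ shows that $\Omega\in\mathcal D(\e^{-2t\rH_0})$ and
\begin{equation}\label{lap}
\Psi_t=\frac{\e^{-2t\rH_0}\Omega}{\|\e^{-2t\rH_0}\Omega\|}\ ,\qquad\int\e^{-4tE}\nu(\mathrm dE)=\exp\Big(-4\int_0^tE_u\dd u\Big)\ .
\end{equation}
Take logarithms, divide by $-4t$ and let $t\to\infty$. This gives (i). If $E_\infty$ is finite, (\ref{lap}) becomes
\begin{equation}\label{lap2}
\int\e^{-4t(E-E_\infty)}\nu(\mathrm dE)=\exp\Big(-32\int_0^\infty\min\{u,t\}\|D_u\|_2^2\dd u\Big)\ .
\end{equation}
The limit $t\to\infty$ gives the formula for $\nu(\{E_\infty\})$, and (c)$\Leftrightarrow$(d).

\medskip\noindent\underline{Step 2:} If $\|D_t\|_2=O(\e^{-2\gamma t})$, then (\ref{lap2}) equals $\nu(\{E_\infty\})+O(\e^{-4\gamma t})$. Hence $\nu((E_\infty,E_\infty+\gamma))=0$. Conversely, this gap makes $E_\infty$ an atom. Since $E_t=\langle\Psi_t,\rH_0\Psi_t\rangle$ and $\nu$ has a finite second moment,
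\[
2\|D_t\|_2^2=\|(\rH_0-E_t)\Psi_t\|^2\le\|(\rH_0-E_\infty)\Psi_t\|^2=O(\e^{-4\gamma t})\ .
\]
This proves (iii).

\medskip\noindent\underline{Step 3:} By (\ref{lap}), $\one_{[E,\infty)}(\rH_0)\Psi_t\to0$ for every $E>E_\infty$. So $\Psi_t$ converges in norm iff (d) holds. In particular, (a)$\Rightarrow$(d).

Assume (d). Apply (\ref{ov}) to $\rU_s\rU_t^*$, which implements $V_s^*V_t$. We get
\[
\|P_t-P_s\|_2^2\le-8\ln|\langle\Psi_s,\Psi_t\rangle|\longrightarrow0\qquad(s,t\to\infty)\ .
\]
So $\|P_t-Q\|_2\to0$ for a projection $Q$. It commutes with $\bH_0$, because $\|[(\bH_0-i)^{-1},P_t]\|\le2\|D_t\|$ and $\liminf\|D_t\|_2=0$. Lemma \ref{Lhol} gives (b). Conversely, (b) implies (c) by (\ref{lim}) and Lemma \ref{Lhol}.

\medskip\noindent\underline{Step 4:} Assume (b)--(d). The vectors
\[
\rU_t^*\Phi(\xi_1)\cdots\Phi(\xi_k)\Omega=\Phi(V_t\xi_1)\cdots\Phi(V_t\xi_k)\Psi_t
\]
converge. Hence $\rU_t^*$ converges strongly to an isometry $\rU^*$ with $\rU^*\Phi(\xi)=\Phi(V_\infty\xi)\rU^*$. As $V_\infty$ is unitary, the range of $\rU^*$ is invariant under all fields. By irreducibility, $\rU^*$ is unitary, and (a) follows.

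Along a sequence with $\|D_t\|_2\to0$, $\rH_t$ converges to $\mathrm d\Gamma(\Y_\infty)+E_\infty$ on a core. Passing to the strong resolvent limit in (\ref{fock}) gives the formula for $\rU\rH_0\rU^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C7}]
Theorem \ref{T6} gives (a)$\Rightarrow$(e). Since $\ker\mathrm N=\mathbb C\Omega$, (e)$\Rightarrow$(f).

Assume (f). Let $b(s)\doteq\e^{is\bH_0}P\e^{-is\bH_0}-P$, which is continuous in $\cL^2$ because $[\bH_0,P]\in\cL^2$. We claim that $b$ is bounded in $\cL^2$.

Let $\mathcal T_1,\mathcal T_2$ be finite products of unitaries $a(\varphi)+a^*(\varphi)$, $\|\varphi\|=1$. Each implements a finite-rank perturbation of $\pm\one$. If $\|b(s_n)\|_2\to\infty$, then (\ref{fock}) and (\ref{ov}) give $\langle\mathcal T_1\Omega,\e^{is_n\rH_0}\mathcal T_2\Omega\rangle\to0$. The vectors $\mathcal T\Omega$ are total, so $\e^{is_n\rH_0}\to0$ weakly. This contradicts (f) and proves the claim.

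The averages $r^{-1}\int_0^rb(s)\dd s$ thus have a weak cluster point $b_\infty\in\cL^2$ as $r\to\infty$. The operator $P+b_\infty$ commutes with every $\e^{is\bH_0}$, hence with $Q\doteq\one_{(0,\infty)}(\bH_0)$. This gives (g).

Assume (g), and split off $\mathfrak k$. By Lemma \ref{Lang} and (\ref{X}), $X_0\in\cL^2$. By (\ref{lin}), $\|X_t\|_2\to0$, and so $\|P_t-Q\|_2\to0$. Lemma \ref{Lhol} gives (c).

Finally, if $D_0=\Y_0K$, then $D_0^*=\pm\Y_0^\top\mathcal CK\mathcal C$. Use (\ref{syl}) with $\Lambda=0$ in spectral representations of $\Y_0^\top$ and $\bH_0$. The kernel of $P^\perp Q$ is that of $\pm2\mathcal CK\mathcal CPQ$ multiplied by $x/(x+y)\in[0,1]$. So $P^\perp Q\in\cL^2$, which implies (g).
\end{proof}

\subsection{Illustration on Two Solvable Examples}\label{Sex}

\paragraph{The order $1/t$.} For $\Y_0=0$ the solution is
\[
\Y_t=2|D_0^*|\tanh(8t|D_0^*|)\ ,\qquad D_t=\cosh(8t|D_0^*|)^{-1}D_0\ .
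\]
If $\sigma(|D_0^*|)=[0,1]$, both norms in Theorem \ref{T4} are of exact order $1/t$.

\paragraph{A limit that is neither positive nor unitarily equivalent to the initial data.} Let $\h=L^2([-3,-1],\mathrm dy/2)$, and let $\Pi$ project onto the constant function $\varphi_0=1$. Set
\[
\Y_0\doteq\Pi y\Pi-\Pi^\perp y\Pi^\perp\ ,\qquad2D_0\doteq\Pi y\Pi^\perp\pm\Pi^\perp y\Pi\ .
\]
Then $\sigma(\Y_0)=\{-2\}\cup[1,3]$ and $D_0$ has rank two. The operator $\bH_0$ is unitarily equivalent to $y\oplus(-y)$, so it has a gap and no eigenvalue.

The symmetry $u=i\Pi-i\Pi^\perp$ shows that $\Y_t\varphi_0=m(t)\varphi_0$ for a scalar function $m$. By (\ref{QR}), $\exp(4\int_0^tm(s)\dd s)=\e^{-8t}\sinh(4t)/(4t)$. Hence
\[
m(t)=-2+\coth(4t)-\frac1{4t}\longrightarrow-1\ ,\qquad\|D_t^*\varphi_0\|=\tfrac14\sqrt{\dot m(t)}\sim\frac1{8t}\ .
\]
The flow converges in $\cL^1\times\cL^2$ by Theorem \ref{T2} (iii). Yet $\Y_\infty$ has the eigenvalue $-1$, so $\bH_\infty$ is not unitarily equivalent to $\bH_0$. In the antisymmetric case, Condition (c) of Theorem \ref{T6} fails and $\rU_t$ has no unitary limit. Convergence of the flow and diagonalization by the flow are thus different properties, and only the first holds unconditionally.

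\begin{thebibliography}{99}
\bibitem{Ar} H. Araki, On quasifree states of CAR and Bogoliubov automorphisms, Publ. RIMS Kyoto Univ. 6 (1970/71), 385--442.
\bibitem{BB1} V. Bach and J.-B. Bru, Rigorous foundations of the Brockett--Wegner flow for operators, J. Evol. Equ. 10 (2010), 425--442.
\bibitem{BB2} V. Bach and J.-B. Bru, Diagonalizing quadratic bosonic operators by non-autonomous flow equation, Mem. Amer. Math. Soc. 240 (2016), no. 1138.
\bibitem{BPS} N. Benedikter, M. Porta and B. Schlein, Mean-field evolution of fermionic systems, Commun. Math. Phys. 331 (2014), 1087--1131.
\bibitem{BR} B. Boutin and N. Raymond, Some remarks about flows of Hilbert--Schmidt operators, arXiv:1511.07406.
\bibitem{Br} R. W. Brockett, Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems, Linear Algebra Appl. 146 (1991), 79--91.
\bibitem{BM} J.-B. Bru and N. M\'etraud, Non-linear operator-valued elliptic flows with application to quantum field theory, arXiv preprint (May 2023).
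\bibitem{BM2} J.-B. Bru and N. M\'etraud, Quadratic Hamiltonians in fermionic Fock spaces; results quoted as reported in \cite[Section 2.4]{BM}.
\bibitem{DK} C. Davis and W. M. Kahan, The rotation of eigenvectors by a perturbation. III, SIAM J. Numer. Anal. 7 (1970), 1--46.
\bibitem{DLT} P. Deift, L. C. Li and C. Tomei, Toda flows with infinitely many variables, J. Funct. Anal. 64 (1985), 358--402.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, Mathematics of Quantization and Quantum Fields, Cambridge University Press, 2013.
\bibitem{Gl} M. Gluza et al., Double-bracket quantum algorithms for quantum imaginary-time evolution, arXiv:2412.04554.
\bibitem{HM} U. Helmke and J. B. Moore, Optimization and Dynamical Systems, Springer, 1994.
\bibitem{Ka} R. Karapetyan et al., Beyond the gap: what imaginary-time evolution reveals about the edge of the continuum, arXiv:2611.06454.
\bibitem{KMM} V. Kostrykin, K. A. Makarov and A. K. Motovilov, A generalization of the $\tan2\Theta$ theorem, arXiv:math/0302020.
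\bibitem{Ru} S. N. M. Ruijsenaars, On Bogoliubov transformations. II. The general case, Ann. Phys. 116 (1978), 105--134.
\bibitem{SS} D. Shale and W. F. Stinespring, Spinor representations of infinite orthogonal groups, J. Math. Mech. 14 (1965), 315--322.
\bibitem{Sy} W. W. Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, Physica D 4 (1982), 275--280.
\bibitem{We} F. Wegner, Flow-equations for Hamiltonians, Ann. Phys. (Leipzig) 3 (1994), 77--91.
\end{thebibliography}

\end{document}
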